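\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Div}{\operatorname{Div}}

\title[Scattering and blow up for the cubic Dirac equation]
{The cubic Dirac equation with a critical potential: scattering, the Lochak--Majorana threshold and blow up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $i\partial_tu+\D u+V(x)u=\langle\beta u,u\rangle\beta u$ on $\R\times\R^3$, with a Hermitian potential of arbitrary size such that $|x|V\in\ell^1L^\infty$. If $0$ is not an eigenvalue of $\D+V$, all data which are small in the critical space $\dot H^1$ produce global scattering solutions. No angular regularity of the data and no smoothness of $V$ are needed.

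If $V$ is compatible with charge conjugation, it suffices that the product of the norms of the two Majorana components of the data be small. This condition is optimal up to a constant, since we construct $H^1$ solutions which blow up in finite time. The construction covers also the massless and the massive Soler model.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the Cauchy problem
\begin{equation}\label{eq:NLD}
 i\partial_tu+\D u+V(x)u=F(u):=\langle\beta u,u\rangle\beta u,\qquad u(0,x)=u_0(x)
\end{equation}
for $u:\R\times\R^3\to\C^4$. Here $V(x)$ is a measurable Hermitian $4\times4$ matrix and, in terms of the Pauli matrices $\sigma_j$,
\[
 \D=-i\alpha\cdot\nabla,\qquad
 \alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
 \beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix}.
\]
We write $H=\D+V$ and $B_R=\{|x|<R\}$, and $L^pL^q$ stands for $L^p_tL^q_x$. The critical space for \eqref{eq:NLD} is $\dot H^1=\{f\in L^6:\nabla f\in L^2\}$.

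D'Ancona and Okamoto \cite{DO} proved global existence and scattering for \eqref{eq:NLD} when $\|\Lambda^s_\omega u_0\|_{H^1}$ is small for some $s>1$, where $\Lambda_\omega=(1-\Delta_{\Si^2})^{1/2}$. Their potential has the form $A_0(x)\beta+V_0(x)$ with $V_0$ small, and satisfies conditions on its radial and angular derivatives. They also treated large data close to the Lochak--Majorana subspace. Our first aim is to remove the angular regularity of the data, together with the assumptions of smallness, structure and smoothness on $V$. The second is to find how far the large data result can be extended.

The assumptions on the potential are reduced to the following.

\medskip
\textbf{Condition (V)}. The number $0$ is not an eigenvalue of $H$ on $L^2$, and
\begin{equation}\label{eq:decay}
 \||x|V\|_{\ell^1L^\infty}:=\sum_{j\in\mathbb Z}\||x|V\|_{L^\infty(2^j\le|x|<2^{j+1})}<\infty .
\end{equation}

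\smallskip
This condition is scale invariant. It holds for the potentials in the nonlinear theorems of \cite{DO}, which are bounded, nonresonant and $O(|x|^{-1-})$ at infinity.

Without angular regularity the estimate $\|e^{it\D}f\|_{L^2L^\infty}\lesssim\|f\|_{\dot H^1}$ is false \cite{KM}. We replace $L^2L^\infty$ with a larger space, defined through the Dirac current. For $a,b\in\C^4$ let
\[
 j(a)=(\langle\alpha_ka,a\rangle)_{k=1}^3,\qquad N(a,b)=\bigl(|a|^2|b|^2-j(a)\cdot j(b)\bigr)^{1/2},
\]
so that $|\langle\beta a,b\rangle|\le N(a,b)\le\sqrt2|a||b|$ (Lemma \ref{lem:alg}). For $b\in C(J;L^2)$ let
\[
 \Div(b)=\partial_t|b|^2-\nabla\cdot j(b),\qquad
 [b]_J^2=\|b\|^2_{L^\infty(J;L^2)}+\|\Div(b)\|_{L^1(J\times\R^3)}\in[0,\infty].
\]
Note that $\Div(b)=0$ if $b$ solves a Dirac equation with a Hermitian potential. For a measurable $a(t,x)$ we define
\[
 \zeta_a(J)=\sup_{[b]_J\le1}\int_J\!\int N(a,b)^2dxdt,\qquad
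 \|a\|_{Z(I)}^2=\sup\ n^{-1/2}\sum_{k=1}^n\zeta_a(J_k),
\]
where the last supremum is over all $n\ge1$ and all non overlapping compact intervals $J_1,\dots,J_n\subset I$. We write $Z=Z(\R)$. Clearly $\|a\|_Z\le\sqrt2\|a\|_{L^2L^\infty}$.

\begin{definition}[Solutions]
A \emph{solution} of \eqref{eq:NLD} on an interval $I\ni0$ is a distributional solution $u\in C(I;\dot H^1)$ such that $\|u\|_{Z(J)}<\infty$ for all compact $J\subset I$.
\end{definition}

This class contains the class $CH^1\cap L^2L^\infty$ of \cite{DO}, and uniqueness holds in it (Lemma \ref{lem:uniq}).

\begin{theorem}[Linear estimates]\label{the:lin}
If \eqref{eq:decay} holds, $H$ is selfadjoint with domain $H^1$ and has no nonzero eigenvalue. Under Condition (V) we have in addition:

\noindent(i) (Smoothing estimate) For all $R>0$,
\begin{equation}\label{eq:smoo}
 \|e^{itH}f\|_{L^2(\R\times B_R)}\lesssim R^{1/2}\|f\|_{L^2}.
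\end{equation}
\noindent(ii) (Bilinear endpoint estimate) The flow extends to $\dot H^1$, and $\|e^{itH}f\|_Z\lesssim\|f\|_{\dot H^1}$. In particular
\[
 \|\langle\beta e^{itH}f,e^{itH}g\rangle\|_{L^2(\R\times\R^3)}\lesssim\|f\|_{\dot H^1}\|g\|_{L^2}.
\]
\end{theorem}

\begin{theorem}[Scattering, small data]\label{the:small}
Assume Condition (V). There is $\epsilon_0=\epsilon_0(V)>0$ such that, if $\|u_0\|_{\dot H^1}\le\epsilon_0$, Problem \eqref{eq:NLD} has a unique global solution. The map $u_0\mapsto u$ is Lipschitz with values in $L^\infty\dot H^1\cap Z$, and there are $u_\pm\in\dot H^1$ with
\begin{equation}\label{eq:scatt}
 \lim_{t\to\pm\infty}\|u(t)-e^{it\D}u_\pm\|_{\dot H^1}=0 .
\end{equation}
If also $u_0\in L^2$, with a norm of any size, then $u\in C(\R;H^1)$ and \eqref{eq:scatt} holds in $H^1$.
\end{theorem}

To discuss large data we introduce the charge conjugation $\mathcal C$ and the real linear projection $P$,
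\[
 \mathcal Cz=\gamma\bar z,\qquad P=\tfrac12(I+\mathcal C),\qquad
 \gamma=\begin{pmatrix}0&i\sigma_2\\-i\sigma_2&0\end{pmatrix}.
\]
The \emph{Lochak--Majorana condition} is $u_0=Pu_0$. As in \cite{DO}, $\mathcal V$ is the space of Hermitian matrices $M$ with $\overline M\gamma=-\gamma M$; it contains $\beta$.

\begin{theorem}[Scattering, large data]\label{the:large}
Assume \eqref{eq:decay} and $V(x)\in\mathcal V$ for a.e.\ $x$. If $0$ is not an eigenvalue of $H$, then global existence, uniqueness and scattering hold as in Theorem \ref{the:small} for all $u_0\in\dot H^1$ such that
\begin{equation}\label{eq:prod}
 \|Pu_0\|_{\dot H^1}\,\|(I-P)u_0\|_{\dot H^1}<\epsilon_0^2/2 .
\end{equation}
If $0$ is an eigenvalue, there are stationary, hence non scattering, solutions of arbitrarily small $H^1$ norm.
\end{theorem}

One would like to replace \eqref{eq:prod} with $\|(I-P)u_0\|_{H^1}\le\epsilon$, for an $\epsilon$ independent of $Pu_0$. Our last result shows that this is impossible, for every potential. It applies also to the mass term $V=m\beta$.

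\begin{theorem}[Blow up]\label{the:blow}
Let $V$ be Hermitian with $|V|\lesssim1+|x|^{-1}$.

\noindent(i) There are $u_0\in H^1$, $T>0$ and $x_0\in\R^3$ such that \eqref{eq:NLD} has no solution on $[0,T]$. If $u$ is a solution on $[0,T)$, then
\begin{equation}\label{eq:conc}
 \liminf_{t\uparrow T}\|u(t)\|_{L^6(|x-x_0|<T-t)}>0 .
\end{equation}
\noindent(ii) If $V(x)\in\mathcal V$ a.e., there is $C$ such that for each $\eta>0$ the data in (i) can be chosen with
\[
 \|(I-P)u_0\|_{H^1}\le\eta,\qquad\|Pu_0\|_{H^1}\le C/\eta .
\]
\noindent(iii) If $V=0$ and $s\ge0$, the data in (ii) can be chosen continuous and compactly supported, and such that the same bounds hold for $\Lambda^s_\omega u_0$.
\end{theorem}

Under Condition (V), and for $V=m\beta$, local solutions exist for all $H^1$ data (Remark \ref{rem:local}), so (i) describes a finite lifespan. Theorem 1.5 of \cite{DO} is worded with a threshold independent of the data, while in its proof the threshold is chosen after $Pu_0$ has been fixed. By (iii), this dependence cannot be avoided. Our blow up profile has a weak singularity on the light cone, and we do not decide whether $C^\infty$ data can blow up.

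For constant potentials, small data scattering in $H^1$ was obtained with angular regularity by Machihara, Nakamura, Nakanishi and Ozawa \cite{MNNO}. It was proved without it by Bejenaru and Herr \cite{BH} ($m>0$) and by Bournaveas and Candy \cite{BC} ($m=0$); a unified proof is in Candy and Herr \cite{CH2}. For variable potentials, the results at critical regularity that we know, \cite{CD} for small $V$ and \cite{DO}, need angular regularity. The results of \cite{HH,Cho} on curved backgrounds concern the massive equation in $H^s$ with $s>1$. Resolvent estimates for large continuous potentials of size $O(\langle x\rangle^{-1-})$ were proved in \cite{EGG} under spectral assumptions; see \cite{CFP} for small critical potentials.

Large solutions near the Lochak--Majorana subspace go back to Bachelot \cite{Bac}. For $V=m\beta$, the sufficiency of a product condition in $H^1$ is due to Candy and Herr \cite{CH1}. We derive \eqref{eq:prod} from Theorem \ref{the:small} and the $SU(1,1)$ symmetry found by Galindo \cite{Gal} (see \cite{BoCo}). The recent preprint \cite{CHN} also concerns large scattering solutions; we have not had access to its text and make no comparison with it. Blow up is known for nonlinearities without gauge invariance \cite{DO2}, while in one dimension bounded self--similar blow up profiles are excluded in \cite{HP}. We know of no earlier blow up result for \eqref{eq:NLD}.

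Several ideas in the proofs come from earlier work. Section \ref{sec:smoo} follows the method of Kato \cite{Kato} and the Carleman estimates of Berthier and Georgescu \cite{BG}; compare also \cite{Vod}. For two free waves, the bilinear estimate is of Klainerman--Machedon type \cite{KM}, and its proof by plane waves and null fluxes underlies the spaces of Tataru \cite{Tat}. Another proof using currents is in \cite{Li}. The idea of dividing a bilinear estimate into time intervals is due to Tao \cite{Tao}, and Lemma \ref{lem:duh} adapts arguments of \cite{CK,KoTa}. The new points in the small data theory are the logarithmic bound of Proposition \ref{pro:bil}, valid against any conserved current, and the use of Ptolemy's inequality in place of frequency decompositions.

The paper is organized as follows. Sections \ref{sec:smoo} and \ref{sec:bil} contain the linear theory. Theorems \ref{the:small} and \ref{the:large} are proved in Sections \ref{sec:small} and \ref{sec:large}, and the blow up solutions are constructed in Section \ref{sec:blow}.

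\section{Smoothing estimates}\label{sec:smoo}

We assume \eqref{eq:decay} and write $V_j=V\one_{2^j\le|x|<2^{j+1}}$ and $c_j=\||x|V_j\|_{L^\infty}$. The function $c(y)=\sum_jc_j(2-|y-j\log2|)_+$ belongs to $L^1\cap W^{1,\infty}(\R)$, tends to $0$ at $\pm\infty$, and
\begin{equation}\label{eq:maj}
 |x||V(x)|\le c(\log|x|).
\end{equation}
The rescaled potentials $V^s(x)=sV(sx)$ satisfy \eqref{eq:maj} with $c(\cdot+\log s)$ in place of $c$.

\subsection{Zero frequency}
The kernel of $\D^{-1}$ is $O(|x|^{-2})$. Let $\|G\|_{\mathcal K}=\sup_x\int|x-x'|^{-2}|G(x')|dx'$. By H\"older's inequality,
\begin{equation}\label{eq:Kato}
 \|G\|_{\mathcal K}\lesssim\|G\|_{L^2}^{1/2}\|G\|_{L^6}^{1/2},\qquad
 \|\one_{B_R}G\|_{\mathcal K}\lesssim R^{1/2}\|G\|_{L^6}.
\end{equation}

\begin{lemma}\label{lem:zero}
$H$ is selfadjoint with domain $H^1$, and $\ker H\subset L^\infty$. If $\ker H=0$, then $H:\dot H^1\to L^2$ is an isomorphism and $\|H^{-1}G\|_{L^\infty}\lesssim\|G\|_{\mathcal K}$ for $G\in L^2$.
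\end{lemma}

\begin{proof}
We have $\|V_j\|_{L^3}+\|V_j\|_{\mathcal K}\lesssim c_j$. Split $V=V'+V''$, where $V'$ is a finite sum of the $V_j$ and $V''$ is small in $L^3\cap\mathcal K$. Selfadjointness follows from the Sobolev inequality and the Kato--Rellich theorem. By fractional integration, $\D^{-1}V''$ has norm at most $1/2$ on each of $L^2$, $L^6$, $L^\infty$.

Let $q\in\{6,\infty\}$. The operator $\D^{-1}V'$ maps the unit ball of $L^q$ to an equicontinuous family which is $O(\langle x\rangle^{-2})$. Hence it is compact on $L^q$, and $I+\D^{-1}V$ is Fredholm of index $0$. If $v\in L^q$ and $(I+\D^{-1}V)v=h$, then
\[
 v=(I+\D^{-1}V'')^{-1}(h-\D^{-1}V'v),
\]
so $v$ belongs to each of $L^2,L^6,L^\infty$ which contains $h$. Taking $h=0$ we see that the kernel on $L^q$ equals $\ker H$. If it is trivial, $I+\D^{-1}V$ is invertible on $L^6$ and on $L^\infty$, and the two inverses agree on the intersection. Then $v=(I+\D^{-1}V)^{-1}\D^{-1}G$ satisfies $v=\D^{-1}(G-Vv)$, and both claims follow.
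\end{proof}

\subsection{A radial identity}
Write $x=r\omega$ and $y=\log r$. We recall from \cite[Section 4.6]{Tha} that
\[
 \D=-A\bigl(\partial_r+r^{-1}-r^{-1}K\bigr),\qquad A=i\alpha\cdot\omega ,
\]
where $K$ is a first order selfadjoint operator on $L^2(\Si^2;\C^4)$, and $A^*=-A$, $A^2=-1$, $KA=-AK$. Let $\lambda=\pm1$ and $u\in C_c^\infty(\R^3\setminus0)$. Denoting $d/dy$ by a prime, the function $v=ru$ satisfies
\[
 v'=(K+\mu A)v+g,\qquad\mu=\lambda r,\qquad g=r^2A(\D-\lambda)u .
\]
In this subsection and the next, $(\cdot,\cdot)$ is the real part of the inner product of $L^2(\Si^2)$, and $|v|$, $|g|$, etc.\ are the corresponding norms. Given a real, bounded, Lipschitz function $p(y)$, let
\[
 \xi=p+\mu A,\qquad M=K+\xi,\qquad E=(Mv,\xi v).
\]
The operator $\xi^*M=p^2+\mu^2+\xi^*K$ is symmetric, and $v'=(M-p)v+g$. Hence
\[
 E'=2p|Mv|^2-2pE+2(Mv,\xi g)+2(pp'+\mu^2)|v|^2+(Kv,\xi'v).
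\]
Since $\xi'=p'+\mu A$, the last term equals $(Mv,\xi'v)-(pp'+\mu^2)|v|^2$. We obtain
\begin{equation}\label{eq:id}
 E'+2pE=2p|Mv|^2+(pp'+\mu^2)|v|^2+(Mv,(p'+\mu A)v+2\xi g).
\end{equation}

\subsection{Nonzero frequencies}
We use \eqref{eq:id} with two choices of $p$.

\begin{lemma}\label{lem:weight}
Let $\lambda=\pm1$ and $n\ge3$. There are $C_n$ and $R_n\ge2$, depending only on $n$ and $\|c\|_{L^1\cap W^{1,\infty}}$, such that for $u\in H^1$, $f=(H-\lambda)u$ and $R\ge1$
\begin{equation}\label{eq:weight}
 \int_{B_R}|x|^{n-1}|u|^2dx\le C_n\bigl(\|u\|^2_{L^2(B_{R_n})}+R^n\|f\|_{L^2}\|u\|_{H^1}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $u\in C_c^\infty(\R^3\setminus0)$. Let
\[
 \kappa=4c+16c^2+n\min(1,R/r),\qquad\kappa_1=\min(\kappa,1),\qquad 2p=1+\kappa .
\]
The equation $b'=\kappa b$ has a solution $b\simeq\min(r,R)^n$. Set $w=(K+p)v=Mv-\mu Av$. Then \eqref{eq:id} gives
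\[
 \frac{(r^{-2}bE)'}{r^{-2}b}=E'+(2p-3)E
 =\kappa|Mv|^2+|w|^2+pp'|v|^2+(p'-3p)(w,v)+2(Mv,\xi g).
\]
We have $g=r^2Af+g_1$ with $|g_1|\le c|v|$. Since $\kappa\kappa_1\ge16c^2$,
\[
 2|(Mv,\xi g_1)|\le\tfrac\kappa2|Mv|^2+\tfrac{\kappa_1}8(p^2+r^2)|v|^2 .
\]
Moreover $\frac\kappa2|Mv|^2+\frac12|w|^2\ge\frac{\kappa_1}4r^2|v|^2$, while $p,p'$ are bounded uniformly in $R$. Integrating in $y$ we get
\[
 \int b\Bigl(\frac{\kappa_1}8-\frac C{r^2}\Bigr)|v|^2dy\lesssim\int b(1+r)|Mv||f|\,dy\lesssim R^n\|f\|_{L^2}\|u\|_{H^1}.
\]
In the last step we used $|Mv|\lesssim r^2(|\nabla u|+|u|+|u|/r)$ and Hardy's inequality. As $\kappa_1\ge\min(1,1/r)$, we have $Cr^{-2}\le\kappa_1/16$ for $r\ge R_n$. For $r\le R$ we have $\kappa_1=1$ and $b\simeq r^n$. The claim follows, because $|v|^2dy$ corresponds to $|u(x)|^2dx/|x|$.
\end{proof}

\begin{lemma}\label{lem:carl}
Let $\lambda=\pm1$ and $0\le c\in L^1\cap L^\infty(\R)$. Suppose $u\in H^1_{loc}$, $|x|^nu\in L^2$ for all $n\ge0$, and pointwise a.e.\ $|x||(\D-\lambda)u|\le c(\log|x|)|u|$. Then $u=0$.
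\end{lemma}

\begin{proof}
Take $p(y)=1+2\|c\|_{L^\infty}^2+2\int_{-\infty}^yc^2$, so that $0\le p'\le p^2$, and let $\phi'=p$. By Cauchy--Schwarz, the right side of \eqref{eq:id} is at least $\frac34(pp'+\mu^2)|v|^2-p^{-1}(p^2+\mu^2)|g|^2$. Therefore, for test functions,
\[
 \frac34\int e^{2\phi}(pp'+\mu^2)|v|^2dy\le\int e^{2\phi}\,\frac{p^2+\mu^2}p\,|g|^2dy .
\]
The weight $e^{2\phi}$ is $O(r^2)$ at $0$ and grows polynomially. The assumptions imply $\langle x\rangle^nu\in H^1$ for all $n$, so the inequality extends to $u$. Now $|g|\le c|v|$ and $p^{-1}(p^2+\mu^2)c^2\le\frac12(pp'+\mu^2)$, whence $v=0$.
\end{proof}

A nonzero eigenvalue of $H$ can be rescaled to $\pm1$. Then \eqref{eq:weight} with $f=0$ and $R\to\infty$, followed by Lemma \ref{lem:carl}, shows that the eigenfunction vanishes. This proves the first assertion of Theorem \ref{the:lin}.

\subsection{Proof of the smoothing estimate}

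\begin{proposition}\label{pro:mourre}
Under Condition (V), uniformly in $\lambda\in\R\setminus0$, $R>0$ and $u\in H^1$,
\begin{equation}\label{eq:mourre}
 \|u\|^2_{L^2(B_R)}\lesssim R\,\|(H-\lambda)u\|_{L^2}\|u\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
By scaling it suffices to treat $\lambda=\pm1$, uniformly for the operators $\D+V^s$. They all satisfy \eqref{eq:weight}, and $\|\nabla u\|_{L^2}\lesssim\|(\D+V^s)u\|_{L^2}$, with the same constants. Let $f=(\D+V^s-\lambda)u$ and $\Delta=\|f\|_{L^2}\|u\|_{L^2}$. For a fixed cutoff $\chi$ we have
\begin{equation}\label{eq:ell}
 \|\nabla u\|_{L^2}\lesssim\|f\|_{L^2}+\|u\|_{L^2},\qquad
 \|\nabla(\chi u)\|_{L^2}\lesssim\|f\|_{L^2}+\|u\|_{L^2(\operatorname{supp}\chi)} .
\end{equation}
If $\|f\|_{L^2}\ge\|u\|_{L^2}$, then \eqref{eq:mourre} follows from $\int|x|^{-1}|u|^2\lesssim\|u\|_{L^2}\|\nabla u\|_{L^2}$. So assume $\|f\|_{L^2}\le\|u\|_{L^2}$. Then $\|f\|_{L^2}^2+\|f\|_{L^2}\|u\|_{H^1}\lesssim\Delta$.

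We claim that $\|u\|^2_{L^2(B_{R_3})}\lesssim\Delta$. Otherwise there are sequences $s_k,u_k$ with $\|u_k\|_{L^2(B_{R_3})}=1$ and $\Delta_k\to0$. By \eqref{eq:weight} with $n=3$ and by \eqref{eq:ell}, $u_k$ is bounded in $H^1_{loc}$. Along a subsequence, $u_k\to u\ne0$ weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. We may also assume that $c(\cdot+\log s_k)$ converges locally uniformly to a function $c_\infty$, which is a translate of $c$ or zero. Since $f_k\to0$ in $L^2$, we obtain $|x||(\D-\lambda)u|\le c_\infty(\log|x|)|u|$. Letting $k\to\infty$ and then $R\to\infty$ in \eqref{eq:weight}, we find $|x|^nu\in L^2$ for all $n$. This contradicts Lemma \ref{lem:carl}.

By the claim and \eqref{eq:weight}, $\|u\|^2_{L^2(B_R\setminus B_{R/2})}\lesssim R\Delta$ for $R\ge1$, and a dyadic sum gives \eqref{eq:mourre} for $R\ge1$. For $R\le1$ use Hardy's inequality and \eqref{eq:ell}, with $\chi=1$ on $B_1$ and supported in $B_2$.
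\end{proof}

To deduce \eqref{eq:smoo}, take $f\in H^1$ and $\phi\in C_c^\infty(\R)$ with $\phi(0)=1$. Apply \eqref{eq:mourre} to
\[
 u_\lambda=\int\phi(t/T)e^{it(H-\lambda)}f\,dt,\qquad
 (H-\lambda)u_\lambda=\frac iT\int\phi'(t/T)e^{it(H-\lambda)}f\,dt .
\]
Integrating in $\lambda$ and using Plancherel's theorem we get $\|\phi(t/T)e^{itH}f\|^2_{L^2(\R\times B_R)}\lesssim R\|f\|_{L^2}^2$. It remains to let $T\to\infty$.

We record two consequences. First,
\begin{equation}\label{eq:Vsum}
 \sum_j2^{j/2}\|V_je^{itH}g\|_{L^2L^2}\lesssim\sum_jc_j\|g\|_{L^2}\lesssim\|g\|_{L^2}.
\end{equation}
Second, by \eqref{eq:smoo} for $V=0$ and duality, the integral of $e^{-it\D}Ve^{itH}g$ over a time interval $J$ has $L^2$ norm $\lesssim\sum_j2^{j/2}\|V_je^{itH}g\|_{L^2(J;L^2)}$. Hence
\begin{equation}\label{eq:wave}
 \lim_{t\to\pm\infty}e^{-it\D}e^{itH}g\quad\text{exists in $L^2$ for all $g\in L^2$.}
\end{equation}

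\section{Bilinear endpoint estimates}\label{sec:bil}

\subsection{The null form}
For $\omega\in\Si^2$ let $\Pi_\omega=\frac12(1+\alpha\cdot\omega)$. Note that $|j(a)|\le|a|^2$, and that $j(a)=|a|^2\omega$ if $a=\Pi_\omega a$.

\begin{lemma}\label{lem:alg}
$N$ is symmetric and is a seminorm in each variable. Moreover
\begin{equation}\label{eq:ptol}
 |\langle\beta a,b\rangle|\le N(a,b),\qquad N(a,b)N(c,d)\le N(a,c)N(b,d)+N(a,d)N(b,c).
\end{equation}
\end{lemma}

\begin{proof}
We have $N(a,b)^2=\langle(|b|^2-j(b)\cdot\alpha)a,a\rangle$, a nonnegative form in $a$. Write $j(b)=|j(b)|\omega$ and $z_\pm=\Pi_{\pm\omega}z$. Then $|j(b)|=|b_+|^2-|b_-|^2$, so
\[
 N(a,b)^2=2|a_+|^2|b_-|^2+2|a_-|^2|b_+|^2 .
\]
Since $\beta\Pi_\omega=\Pi_{-\omega}\beta$, the first inequality follows. The measure $\mu_b=|b_+|^2\delta_\omega+|b_-|^2\delta_{-\omega}$ on $\Si^2$ has mass $|b|^2$ and first moment $j(b)$. Thus
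\[
 2N(a,b)^2=\iint|\omega_1-\omega_2|^2d\mu_a(\omega_1)d\mu_b(\omega_2).
\]
Ptolemy's inequality in $\R^3$ states that
\[
 |\omega_1-\omega_2||\omega_3-\omega_4|\le|\omega_1-\omega_3||\omega_2-\omega_4|+|\omega_1-\omega_4||\omega_2-\omega_3| .
\]
Taking its norm in $L^2(\mu_a\otimes\mu_b\otimes\mu_c\otimes\mu_d)$ gives the second inequality.
\end{proof}

\subsection{The free flow}

\begin{proposition}\label{pro:bil}
If $a=e^{it\D}f$ and $J_1,\dots,J_n$ are non overlapping compact intervals, then
\[
 \sum_{k=1}^n\zeta_a(J_k)\lesssim\log(2n)\|f\|_{\dot H^1}^2 .
\]
\end{proposition}

\begin{proof}
By density and Fatou's lemma we may take $f$ in the Schwartz class. In polar coordinates for the Fourier variable,
\begin{equation}\label{eq:pw}
 a(t,x)=\int_{\Si^2}h(t+x\cdot\omega,\omega)d\omega,\qquad
 h(s,\omega)=(2\pi)^{-3}\int_\R e^{is\lambda}\Pi_\omega\widehat f(\lambda\omega)\lambda^2d\lambda ,
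\end{equation}
and $\|h\|_{L^2(\R\times\Si^2)}\simeq\|f\|_{\dot H^1}$ by Plancherel's theorem. Let $[b_k]_{J_k}\le1$, and define
\[
 n_{k,\omega}=\one_{J_k}(t)\bigl(|b_k|^2-\omega\cdot j(b_k)\bigr)^{1/2},\qquad
 T_k\varphi(t,x)=\int_{\Si^2}n_{k,\omega}(t,x)\varphi(t+x\cdot\omega,\omega)d\omega .
\]
Since $h=\Pi_\omega h$, we have $N(a,b_k)\le T_k|h|$ for $t\in J_k$.

Let $0\le\theta\in C_c(\R)$ and $\Theta(s)=\int_{-\infty}^s\theta$. Testing $\Div(b_k)$ against $\Theta(t+x\cdot\omega)$ we get the flux bound
\[
 \iint\theta(t+x\cdot\omega)\,n_{k,\omega}^2\,dxdt\le\|\theta\|_{L^1}.
\]
By Cauchy--Schwarz in $\omega$, it follows that $\|T_k\|^2_{L^2\to L^2}\le4\pi$.

Next let $G_k\ge0$ be supported in $J_k\times\R^3$, and put $g_k(t)=\|G_k(t)\|_{L^2}$. We have
\[
 T_k^*G_k(s,\omega)\le\sqrt2\int(G_k|b_k|)(s-x\cdot\omega,x)dx,\qquad\|G_k(t)b_k(t)\|_{L^1}\le g_k(t).
\]
For any $\varphi\ge0$ and $z\in\R^3\setminus0$,
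\[
 \int_{\Si^2}\varphi(z\cdot\omega)d\omega=\frac{2\pi}{|z|}\int_{-|z|}^{|z|}\varphi(\tau)d\tau\le2\pi\int_\R\frac{\varphi(\tau)}{|\tau|}d\tau .
\]
Taking for $z$ the difference of the two space variables, we obtain for $k\ne l$
\begin{equation}\label{eq:off}
 \langle T_k^*G_k,T_l^*G_l\rangle\le4\pi\int_{J_k}\int_{J_l}\frac{g_k(t)g_l(s)}{|t-s|}dsdt .
\end{equation}
Order the intervals from left to right and bisect the set of indices repeatedly. Each pair $k<l$ is separated in exactly one of $O(\log 2n)$ generations. For each bisection we use Hilbert's inequality
\[
 \int_0^\infty\!\!\int_0^\infty\frac{\varphi(t)\psi(s)}{t+s}dsdt\le\pi\|\varphi\|_{L^2}\|\psi\|_{L^2}.
\]
It shows that the sum of \eqref{eq:off} over one generation is $\lesssim\sum_k\|G_k\|_{L^2}^2$. Hence $\|\sum_kT_k^*G_k\|^2\lesssim\log(2n)\sum_k\|G_k\|^2$, and the claim follows by duality.
\end{proof}

\subsection{The perturbed flow}
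We shall work with the norms
\begin{gather*}
 \|a\|_S=\|a\|_Z+\|a\|_{L^\infty L^6}+\|a\|_{L^3L^{18}}+\sup_{R>0}R^{-1/2}\|a\|_{L^2L^6(B_R)},\\
 \|w\|_W=\|w\|_{L^\infty L^2}+\sup_{\|a\|_Z\le1}\|N(a,w)\|_{L^2L^2}.
\end{gather*}
Both have the Fatou property, and neither increases under multiplication by a scalar function of modulus at most $1$. The norm $S$ is invariant under $a\mapsto R^{1/2}a(Rt,Rx)$. If each point of $\R\times\R^3$ lies in a bounded number of the sets $E_n$, then by pointwise Cauchy--Schwarz
\begin{equation}\label{eq:l2}
 \Bigl\|\sum_n\one_{E_n}a_n\Bigr\|_S^2\lesssim\sum_n\|a_n\|_S^2,
\end{equation}
and the same holds for $W$. By H\"older's inequality,
\begin{equation}\label{eq:emb}
 \|a\|_S\lesssim\|a\|_{L^2L^\infty}+\|a\|_{L^\infty L^6}.
\end{equation}
We also have
\begin{equation}\label{eq:freeS}
 \|e^{it\D}f\|_S\lesssim\|f\|_{\dot H^1}.
\end{equation}
Indeed, the $Z$ norm is bounded by Proposition \ref{pro:bil}, and the next two by the Sobolev and Strichartz estimates \cite{KT}. For the last one, \eqref{eq:pw} gives $\|a(\cdot,x)\|_{L^2_t}\lesssim\|f\|_{\dot H^1}$ for $a=e^{it\D}f$. We combine this with \eqref{eq:smoo} for $\nabla a$ and with $\|a\|_{L^6(B_R)}\lesssim\|\nabla a\|_{L^2(B_R)}+R^{-1}\|a\|_{L^2(B_R)}$.

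\begin{lemma}\label{lem:huy}
If $G$ is supported in $|x|\le R$, then
\[
 \Bigl\|\int_0^te^{i(t-s)\D}\D^{-1}G(s)ds\Bigr\|_S\lesssim R^{1/2}\|G\|_{L^2L^2}.
\]
\end{lemma}

\begin{proof}
We may assume $R=1$ and $t>0$. Let $\varphi\in L^2$ be supported in $B_1$ and $\tau>0$. By the strong Huygens principle, $\partial_\tau e^{i\tau\D}\D^{-1}\varphi=ie^{i\tau\D}\varphi$ is supported in $||x|-\tau|\le1$. Also, $e^{i\tau\D}\D^{-1}\varphi\to0$ in $L^6$ as $\tau\to\infty$. Therefore $e^{i\tau\D}\D^{-1}\varphi$ vanishes for $|x|<\tau-1$, and equals $\D^{-1}\varphi$ for $|x|>\tau+1$.

Let $g(s)=\|G(s)\|_{L^2}$, and let $v_n$ be the contribution of $s\in[n,n+1]$ to the integral. By \eqref{eq:freeS}, $\|v_n\|_S\lesssim\|g\|_{L^2(n,n+1)}$. The shells $E_n=\{||x|-t+n|\le2\}$ have bounded overlap, so $\sum\one_{E_n}v_n$ is estimated by \eqref{eq:l2}. By the previous remark, the rest is bounded pointwise by
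\[
 C\one_{|x|>2}\,|x|^{-2}\int_{t-|x|}^tg(s)ds\lesssim\one_{|x|>2}\min\bigl(g^*(t),\,|x|^{-3/2}\|g\|_{L^2}\bigr),
\]
where $g^*$ is the Hardy--Littlewood maximal function. We conclude by \eqref{eq:emb}.
\end{proof}

In the rest of this section we assume Condition (V). We define the flow on $\dot H^1$ as $H^{-1}e^{itH}H$. The next result contains Theorem \ref{the:lin}(ii).

\begin{proposition}\label{pro:pert}
For $g\in L^2$ we have $\|H^{-1}e^{itH}g\|_S+\|e^{itH}g\|_W\lesssim\|g\|_{L^2}$.
\end{proposition}

\begin{proof}
We may take $g\in H^1$. Then $w=e^{itH}g$ satisfies $\Div(w)=0$, which gives the bound in $W$. By Duhamel's formula,
\[
 v:=\D^{-1}w=e^{it\D}\D^{-1}g+i\sum_j\int_0^te^{i(t-s)\D}\D^{-1}V_jw\,ds .
\]
Hence $\|v\|_S\lesssim\|g\|_{L^2}$, by \eqref{eq:freeS}, Lemma \ref{lem:huy} and \eqref{eq:Vsum}. Now $H^{-1}w=v-H^{-1}Vv$. Lemma \ref{lem:zero} and \eqref{eq:Kato} give
\[
 \|H^{-1}Vv\|_{L^2L^\infty}\lesssim\sum_jc_j2^{-j/2}\|v\|_{L^2L^6(B_{2^{j+1}})}\lesssim\|v\|_S,
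\]
and $\|H^{-1}Vv\|_{L^\infty L^6}\lesssim\|V\|_{L^3}\|v\|_{L^\infty L^6}$. It remains to apply \eqref{eq:emb}.
\end{proof}

\subsection{Nonhomogeneous estimates}
Let $\|\Phi\|_{\mathcal N}$ be the infimum of $\sum_i\|g_i\|_{L^2L^2}\|a_i\|_Z$ over all finite families such that, for a.e.\ $(t,x)$,
\[
 |\langle\Phi,z\rangle|\le\sum_ig_iN(a_i,z)\qquad\text{for all }z\in\C^4 .
\]
We have $\|\Phi\|_{\mathcal N}\lesssim\|\Phi\|_{L^1L^2}$. To see this, note that $\sum_iN(\mathbf e_i,z)^2=4|z|^2$ for the standard basis of $\C^4$, and take $g_i=k^{-1/2}|\Phi|$, $a_i=k^{1/2}\mathbf e_i$ with $k(t)=\|\Phi(t)\|_{L^2}$.

\begin{lemma}\label{lem:duh}
Let $\Phi\in L^1_{loc}(\R;L^{6/5})$ with $\|\Phi\|_{\mathcal N}<\infty$. Define $k(t)=\int_0^te^{-isH}\Phi(s)ds$ by testing against $H^1$ functions. Then $k\in C(\R;L^2)$, the limits $k(\pm\infty)$ exist in $L^2$, and
\[
 \|H^{-1}e^{itH}k(t)\|_S+\|e^{itH}k(t)\|_W\lesssim\|\Phi\|_{\mathcal N}.
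\]
\end{lemma}

\begin{proof}
We may assume $\sum\|g_i\|_{L^2L^2}^2\le1$ and $\sum\|a_i\|_Z^2\le1$. For a compact interval $J$ let $\Gamma(J)=\sum_i\int_J\int g_i^2$, and let $k_J$ be the increment of $k$ over $J$. Since $[e^{itH}\varphi]_J=\|\varphi\|_{L^2}$ for $\varphi\in H^1$, Cauchy--Schwarz gives
\[
 \|k_J\|_{L^2}^2\le\Gamma(J)\sum_i\zeta_{a_i}(J)\le\Gamma(J).
\]
This proves the first two claims.

Fix $T>0$ and bisect $[0,T]$ repeatedly with respect to $\Gamma$. The $2^\ell$ intervals of generation $\ell$ satisfy $\Gamma(J)\le2^{-\ell}$. By the definition of $Z$,
\[
 \sum_{J\text{ of generation }\ell}\|k_J\|_{L^2}^2\le2^{-\ell}2^{\ell/2}.
\]
Let $k_\ell$ be the step function which on each such interval equals the value of $k$ at its left endpoint. Then $k_0=0$ and $k_\ell\to k$ uniformly. The nonzero values of $k_\ell-k_{\ell-1}$ are increments $k_J$ over distinct intervals of generation $\ell$. By \eqref{eq:l2} and Proposition \ref{pro:pert}, the contribution of $k_\ell-k_{\ell-1}$ to the two norms is $O(2^{-\ell/4})$. We sum in $\ell$ and let $T\to\infty$. Negative times are treated in the same way.
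\end{proof}

Let $X$ be the space of $u\in C(\R;\dot H^1)$ with $\partial_tu\in C(\R;L^2)$, and $Y$ the space of $G\in C(\R;L^2)$ with $\partial_tG\in L^1_{loc}(\R;L^{6/5})$, for which the respective norms
\[
 \|u\|_X=\|u\|_{L^\infty\dot H^1}+\|u\|_S+\|\partial_tu\|_W,\qquad
 \|G\|_Y=\|G\|_{L^\infty L^2}+\|G\|_{L^1L^6}+\|\partial_tG\|_{\mathcal N}
\]
are finite. By the Fatou property, $X$ is complete.

\begin{proposition}\label{pro:inh}
The function $u=e^{itH}u_0-i\int_0^te^{i(t-s)H}G(s)ds$ satisfies
\[
 \|u\|_X\lesssim\|u_0\|_{\dot H^1}+\|G\|_Y ,
\]
and $e^{-itH}\partial_tu$ has limits in $L^2$ as $t\to\pm\infty$.
\end{proposition}

\begin{proof}
Write the integral as $\int_0^te^{isH}G(t-s)ds$ and differentiate weakly. This gives
\[
 w:=\partial_tu=ie^{itH}(Hu_0-G(0))-i\int_0^te^{i(t-s)H}\partial_sG\,ds .
\]
Proposition \ref{pro:pert} and Lemma \ref{lem:duh} show that $w\in C(\R;L^2)$, give the limits, and bound $\|w\|_W+\|H^{-1}w\|_S$. By the equation and the selfadjointness of $H$, we have $u=H^{-1}(G-iw)\in C(\R;\dot H^1)$. Finally, Lemma \ref{lem:zero}, \eqref{eq:Kato} and \eqref{eq:emb} give $\|H^{-1}G\|_S\lesssim\|G\|_{L^\infty L^2}+\|G\|_{L^1L^6}$.
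\end{proof}

\section{Global solutions for small data}\label{sec:small}

Let $F(u_1,u_2,u_3)=\langle\beta u_1,u_2\rangle\beta u_3$. By H\"older's inequality, its norm in $L^\infty L^2\cap L^1L^6$ is $\lesssim\prod\|u_j\|_S$. By \eqref{eq:ptol}, wherever $w$ is placed among the three arguments, the other two being $a$ and $b$,
\[
 |\langle F(\cdot,\cdot,\cdot),z\rangle|\le N(a,w)N(b,z)+N(b,w)N(a,z).
\]
Consequently
\begin{equation}\label{eq:tri}
 \|F(w,a,b)\|_{\mathcal N}+\|F(a,w,b)\|_{\mathcal N}+\|F(a,b,w)\|_{\mathcal N}\lesssim\|a\|_Z\|b\|_Z\|w\|_W ,
\end{equation}
and the Leibniz rule in $t$ yields
\begin{equation}\label{eq:triX}
 \|F(u_1,u_2,u_3)\|_Y\lesssim\|u_1\|_X\|u_2\|_X\|u_3\|_X .
\end{equation}

We prove uniqueness in a local form, which will be needed again later.

\begin{lemma}\label{lem:uniq}
Let $V$ be Hermitian with $|V|\lesssim1+|x|^{-1}$. Let $u,\tilde u\in C([t_0,t_1];\dot H^1)\cap Z([t_0,t_1])$ satisfy the equation in the cone $\{t_0<t<t_1,\ t+|x-x_0|<R\}$. If they agree on its base, they agree in the cone.
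\end{lemma}

\begin{proof}
First, $\zeta_u([t_0,t])\to0$ as $t\downarrow t_0$. Otherwise we could find infinitely many disjoint intervals accumulating at $t_0$, with $\zeta_u$ bounded below on each, contradicting $\|u\|_Z<\infty$. The same holds for $\tilde u$.

Let $d=u-\tilde u$, $m=\langle\beta u,u\rangle$ and $\tilde m=\langle\beta\tilde u,\tilde u\rangle$. In the cone we have $id_t+(H-\tilde m\beta)d=(m-\tilde m)\beta u$, and $|m-\tilde m|\le N(u,d)+N(\tilde u,d)$. Thus
\[
 |\Div(d)|\le3N(u,d)^2+3N(\tilde u,d)^2 ,
\]
and the right side is integrable on the cone. Let $b=\chi(t+|x-x_0|)d$, where $\chi$ is smooth, nonincreasing, and vanishes near $[R,\infty)$. Since $|j(d)|\le|d|^2$, we have $\Div(b)\le\chi^2\Div(d)$. Since $b(t_0)=0$, on $J=[t_0,t]$ we get
\[
 [b]_J^2\le3\|\Div(b)_+\|_{L^1}\le9\bigl(\zeta_u(J)+\zeta_{\tilde u}(J)\bigr)[b]_J^2<\infty .
\]
Hence $b=0$ on a short interval $J$, independent of $\chi$. A continuation argument concludes the proof.
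\end{proof}

\begin{proof}[Proof of Theorem \ref{the:small}]
By Proposition \ref{pro:inh} and \eqref{eq:triX}, the map
\[
 u\mapsto e^{itH}u_0-i\int_0^te^{i(t-s)H}F(u)ds
\]
is a contraction on a ball of radius $C\epsilon_0$ in $X$, if $\epsilon_0$ is small. This gives a global solution with $\|u\|_X\lesssim\|u_0\|_{\dot H^1}$, which is Lipschitz in $u_0$. It is unique by Lemma \ref{lem:uniq} and its time reversed version.

By Proposition \ref{pro:inh} and \eqref{eq:wave}, there is $u_+\in\dot H^1$ such that $\ell(t)=e^{it\D}u_+$ satisfies $-i\partial_tu=\D\ell+o(1)$ in $L^2$ as $t\to+\infty$. Thus $H(u-\ell)=F(u)-V\ell+o(1)$. Since $\|\ell(t)\|_{L^6}\to0$ and $V\in L^3$, Lemma \ref{lem:zero} gives
\[
 \|u-\ell\|_{\dot H^1}\lesssim\|u\|_{L^6}^3+o(1)\lesssim\epsilon_0^2\|u-\ell\|_{\dot H^1}+o(1).
\]
This proves \eqref{eq:scatt} for $t\to+\infty$, and the other limit is analogous.

If $u_0\in L^2$, then $u\in C(\R;H^1)\cap C^1(\R;L^2)$ and $\Div(u)=0$. Hence $\|N(u,u)\|_{L^2L^2}\le\|u\|_Z\|u_0\|_{L^2}$. As $|\langle F(u),z\rangle|\le N(u,u)N(u,z)$, we have $\|F(u)\|_{\mathcal N}<\infty$. By Lemma \ref{lem:duh} and \eqref{eq:wave}, $e^{-it\D}u(t)$ converges also in $L^2$.
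\end{proof}

\begin{remark}\label{rem:local}
Under Condition (V), every $u_0\in H^1$ has a local solution. Cover $\R^3$ by balls $B(x_n,r)$ centered on a lattice of mesh $r/2$. Let $\chi_n=\chi((x-x_n)/r)$, with $\chi\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. Then
\[
 \|\chi_nu_0\|_{\dot H^1}\lesssim\|\nabla u_0\|_{L^2(B(x_n,4r))}+\|u_0\|_{L^6(B(x_n,4r))}\le\epsilon_0/C
\]
for all $n$ if $r$ is small, and the norms on the left are square summable. By Lemma \ref{lem:uniq}, the solutions with data $\chi_nu_0$ agree where the sets $[-r,r]\times B(x_n,r)$ overlap. By \eqref{eq:l2} they glue to a solution on $[-r,r]$. For $V=m\beta$ one argues in the same way with the potentials $m\beta\one_{B(x_n,r_0)}$. These are translates of one potential, which satisfies Condition (V) if $r_0$ is small.
\end{remark}

\section{A symmetry and global solutions for large data}\label{sec:large}

\begin{lemma}\label{lem:sym}
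Let $V(x)\in\mathcal V$ a.e.\ and $\kappa>0$. Then $\mathcal B_\kappa=\kappa P+\kappa^{-1}(I-P)$ maps solutions of \eqref{eq:NLD} to solutions, and commutes with $e^{it\D}$.
\end{lemma}

\begin{proof}
The matrix $\gamma$ is real and symmetric, with $\gamma^2=I$, $\overline{\alpha_j}\gamma=\gamma\alpha_j$ and $\beta\gamma=-\gamma\beta$. Hence $\mathcal C$ commutes with $i\D$, with $iV$ and with $im\beta$ for real $m$, and so does $\mathcal B_\kappa$. Next, $\langle\beta\mathcal Cz,\mathcal Cz\rangle=-\langle\beta z,z\rangle$. Therefore $\langle\beta z,z\rangle=0$ if $\mathcal Cz=\pm z$, and in general
\[
 \langle\beta z,z\rangle=2\Re\langle\beta Pz,(I-P)z\rangle=\langle\beta\mathcal B_\kappa z,\mathcal B_\kappa z\rangle .
\]
Thus the equation is preserved. Finally $N(\mathcal Ca,b)=N(a,b)$, so $\mathcal B_\kappa$ is bounded on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:large}]
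The projection $P$ is orthogonal for the real inner product of $\C^4$, so
\[
 \inf_{\kappa>0}\|\mathcal B_\kappa u_0\|^2_{\dot H^1}=2\|Pu_0\|_{\dot H^1}\|(I-P)u_0\|_{\dot H^1}.
\]
By \eqref{eq:prod}, Theorem \ref{the:small} applies to $\mathcal B_\kappa u_0$ for some $\kappa$. We then apply $\mathcal B_{1/\kappa}$ to the solution.

If $0\ne v\in\ker H$, then $Pv$ and $(I-P)v$ belong to $\ker H$, and $F$ vanishes on both. They are bounded by Lemma \ref{lem:zero}, and one of them is nonzero. Its multiples are stationary solutions.
\end{proof}

\section{Blow up for large data}\label{sec:blow}

\subsection{A self--similar profile}
For $t<0$ let $\tau=-t$. Given $\delta>0$ and $\nu\in\R$, we look for a solution with $V=0$ in the cone $|x|<\tau$, of the form
\begin{equation}\label{eq:ansatz}
 U=\tau^{-\frac12+i\nu}\Psi\Bigl(\frac x\tau\Bigr),\qquad
 \Psi(\rho\omega)=\frac{\sqrt\delta}2\begin{pmatrix}(f+g)(\rho)\,e_1\\(f-g)(\rho)\,(\sigma\cdot\omega)e_1\end{pmatrix},\qquad e_1=\begin{pmatrix}1\\0\end{pmatrix}.
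\end{equation}
Then $\langle\beta\Psi,\Psi\rangle=\delta m$ with $m=\Re(f\bar g)$. For radial $\varphi$ we have $\sigma\cdot\nabla\varphi=\varphi'\,\sigma\cdot\omega$ and $\sigma\cdot\nabla(\varphi\,\sigma\cdot\omega)=\varphi'+2\varphi/\rho$. Hence the equation becomes, for $0<\rho<1$,
\begin{equation}\label{eq:ode}
 \begin{aligned}
 (1-\rho)f'&=\phantom{-}(\tfrac12-i\nu)f-\frac{f-g}\rho+i\delta mg,\\
 (1+\rho)g'&=-(\tfrac12-i\nu)g+\frac{f-g}\rho-i\delta mf .
 \end{aligned}
\end{equation}
We impose $f(0)=g(0)=3/4$. For $\delta=\nu=0$ the solution is
\begin{equation}\label{eq:expl}
 f_0=\frac{2p+q}{(p+q)^2},\qquad g_0=\frac{p+2q}{(p+q)^2},\qquad p=\sqrt{1+\rho},\quad q=\sqrt{1-\rho}.
\end{equation}
It just fails to be in $H^1(0,1)$, because of a term $(1-\rho)^{1/2}$ in $f_0$. We show that for a suitable $\nu$ the nonlinearity raises this exponent.

\begin{proposition}\label{pro:prof}
For all small $\delta>0$ there is $\nu\in(0,\delta)$ such that \eqref{eq:ode} has a solution $f,g\in C^1[0,1)\cap H^1(0,1)$ with $f(0)=g(0)=3/4$. It is bounded uniformly in $\delta$.
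\end{proposition}

\begin{proof}
\emph{Step 1: solutions on $[0,1]$.} Consider \eqref{eq:ode} with $\delta=\nu=0$ and source terms $h_1,h_2\in C[0,1]$. On $[0,\frac12]$ it reads
\[
 (f+g)'=\ell_1,\qquad(\rho^2(f-g))'=\rho^2\ell_2,
\]
where $\ell_1,\ell_2$ are linear in $f,g,h_1,h_2$ with continuous coefficients. This is a Volterra system. It has a unique continuous solution with given $f(0)=g(0)$, and this solution is $C^1$. On $[\frac12,1)$,
\[
 f(\rho)=\sqrt{2(1-\rho)}\,f(\tfrac12)+\sqrt{1-\rho}\int_{1/2}^\rho(1-r)^{-3/2}\Bigl(\frac gr+h_1-\frac{1-r}rf\Bigr)dr .
\]
Thus $|f(\rho)|\le|f(\frac12)|+4\sup_{[1/2,\rho]}|g|+2\|h_1\|_{L^\infty}+2\int_{1/2}^\rho|f|$. Together with the equation for $g$ and Gronwall's lemma, this bounds $f$ and $g$. Then $g$ is Lipschitz, and $f$ has a limit at $1$. So the solution operator is bounded on $C[0,1]$.

By the contraction principle, for $(\delta,\nu)$ near $(0,0)$ the system \eqref{eq:ode} has a solution $f,g\in C[0,1]\cap C^1[0,1)$ with $f(0)=g(0)=3/4$, continuous in $(\delta,\nu)$ in the uniform norm. Moreover $g$ is uniformly Lipschitz.

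\emph{Step 2: expansion at $\rho=1$.} Let $g_1=g(1)$, which is close to $2^{-1/2}$. Define a real linear map on $\C$ by $\M z=-i\nu z+i\delta\Re(z\bar g_1)g_1$. In the real basis $g_1,ig_1$,
\[
 \M=\begin{pmatrix}0&\nu\\ \delta|g_1|^2-\nu&0\end{pmatrix},
\]
and we may assume $\|\M\|\le1/4$. Put $f_1=(\frac12-\M)^{-1}g_1$. On $[\frac12,1)$ the first equation in \eqref{eq:ode} takes the form
\begin{equation}\label{eq:near}
 (1-\rho)f'=(\M-\tfrac12)(f-f_1)+(1-\rho)h .
\end{equation}
Since $g$ is Lipschitz, $h$ is uniformly bounded, and $h(\rho)$ is continuous in $(\delta,\nu)$ for each $\rho<1$. The derivative of $(1-\rho)^{\M-1/2}(f-f_1)$ is $(1-\rho)^{\M-1/2}h$. Therefore
\begin{equation}\label{eq:exp}
 f=f_1+(1-\rho)^{\frac12-\M}c+O(1-\rho),\qquad
 c=2^{\frac12-\M}(f(\tfrac12)-f_1)+\int_{1/2}^1(1-r)^{\M-\frac12}h\,dr .
\end{equation}
The coefficient $c$ is continuous in $(\delta,\nu)$, and equals $-3/2$ at $(0,0)$ by \eqref{eq:expl}. Writing $c=(c_1+ic_2)g_1$ with $c_1,c_2$ real, we thus have $c_1<0$.

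Suppose that
\begin{equation}\label{eq:eig}
 \M c=-\theta c\quad\text{for some }\theta>0 .
\end{equation}
Then $f-f_1=O((1-\rho)^{1/2+\theta})$, and \eqref{eq:near} gives $f'=O((1-\rho)^{\theta-1/2})\in L^2$. So it suffices to find $\nu$ for which \eqref{eq:eig} holds.

\emph{Step 3: the sign of $c_2$.} Fix a small $\delta>0$. The function $\nu\mapsto\delta|g_1|^2-\nu$ is positive at $0$ and negative at $\delta$. Let $\nu_*$ be its first positive zero. We claim that $c_2>0$ at $\nu=\nu_*$.

Let $k=\Im(f\bar g)$ and $s=(1+\rho)|g|^2+(1-\rho)|f|^2$. From \eqref{eq:ode},
\[
 (1-\rho^2)(f\bar g)'=\Bigl(\rho-\frac2\rho-2i\nu\Bigr)f\bar g+\Bigl(\frac1\rho+i\delta m\Bigr)s .
\]
The imaginary part of this identity can be written
\begin{equation}\label{eq:k}
 \Bigl(\frac{\rho^2k}{\sqrt{1-\rho^2}}\Bigr)'=\frac{\rho^2\,m\,(\delta s-2\nu)}{(1-\rho^2)^{3/2}} .
\end{equation}
At $\nu=\nu_*$ we have $2\nu=\delta s(1)$, and the second row of $\M$ vanishes. Hence $f_1=2g_1$, and \eqref{eq:exp} gives $k=|g_1|^2c_2\sqrt{1-\rho}+O(1-\rho)$. Integrating \eqref{eq:k} we find
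\[
 \frac{|g_1|^2c_2}{\sqrt2}=\delta\int_0^1\frac{\rho^2\,m\,(s-s(1))}{(1-\rho^2)^{3/2}}\,d\rho .
\]
Here $|s-s(1)|\lesssim1-\rho$ uniformly in $\delta$. As $\delta\to0$, the integral therefore converges to the one computed with $f_0,g_0$. For these functions
\[
 m=f_0g_0>0,\qquad s=1+\frac{2(1-\rho^2)}{(p+q)^4}>s(1)\quad\text{on }[0,1).
\]
The limit is positive, and the claim follows.

\emph{Step 4: the choice of $\nu$.} On $[0,\nu_*]$ consider the continuous function
\[
 \Theta(\nu)=\sqrt\nu\,c_2+\sqrt{\delta|g_1|^2-\nu}\;c_1 .
\]
By Steps 2 and 3, $\Theta(0)<0<\Theta(\nu_*)$. Let $\nu\in(0,\nu_*)$ be a zero of $\Theta$, and put $\theta=\sqrt{\nu(\delta|g_1|^2-\nu)}>0$. Then $\nu c_2=-\theta c_1$ and $(\delta|g_1|^2-\nu)c_1=-\theta c_2$. This is \eqref{eq:eig}.
\end{proof}

Extend $f,g$ linearly on $[1,2]$ so that they vanish at $2$, and by zero afterwards. Then \eqref{eq:ansatz} defines a continuous $\Psi\in H^1(\R^3)$, supported in $\overline{B_2}$. The function $U$ belongs to $C((-\infty,0);H^1)$ and solves the equation with $V=0$ in the cone $|x|<\tau$. Moreover
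\begin{equation}\label{eq:Ubd}
 |U|\lesssim\sqrt\delta\,\tau^{-1/2},\qquad|\partial_tU|\le\tau^{-3/2}\psi(|x|/\tau),\qquad\psi\in L^2(0,\infty).
\end{equation}
The norm of $\psi$ depends on $\delta$ and need not be small.

\subsection{Adding the potential}
After a translation we may assume that $V$ is bounded near $x=0$. In this subsection Proposition \ref{pro:inh} is used only for the free operator $\D$.

\begin{proposition}\label{pro:corr}
If $\delta$ is small, there are $T>0$ and $e\in C([-T,0];H^1)\cap Z([-T,0])$, with $e(0)=0$, such that $U+e$ satisfies the equation in \eqref{eq:NLD} in the cone $|x|<-t<T$.
\end{proposition}

\begin{proof}
Choose a smooth $\chi$ with compact support in $[-2,-\frac12]\times\R^3$, such that the functions $\chi_l=\chi(2^lt,2^lx)$, $l\in\mathbb Z$, sum to $1$ on $|x|<-t$. We solve
\begin{equation}\label{eq:fix}
 e=-i\sum_{l\ge l_0}\int_0^te^{i(t-s)\D}G_l(e)\,ds,\qquad G_l(e)=\chi_l\bigl[F(U+e)-F(U)-V(U+e)\bigr],
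\end{equation}
which gives the result with $T=2^{-l_0}$. Let $I_l=[-2^{1-l},0]$, and let $X(I_l)$ be defined like $X$ with time restricted to $I_l$. For a parameter $\Lambda\ge1$ put
\[
 \|e\|_l=\|e\|_{X(I_l)}+\Lambda2^l\|e\|_{L^\infty(I_l;L^2)},\qquad
 \|G\|_l'=\|G\|_Y+\Lambda2^l\|G\|_{L^1L^2},
\]
and $\|e\|_*=\sup_{l\ge l_0}2^{l/2}\|e\|_l$. The $l$th term in \eqref{eq:fix} vanishes on $I_k$ unless $l\ge k-1$. By Proposition \ref{pro:inh}, the right side of \eqref{eq:fix} therefore has $\|\cdot\|_*$ norm at most $C\sup_l2^{l/2}\|G_l(e)\|_l'$, and similarly for differences.

We claim that for $\|e\|_*,\|\tilde e\|_*\le1$
\begin{equation}\label{eq:G}
 \begin{gathered}
 \|G_l(0)\|_l'\le C_12^{-l},\\
 \|G_l(e)-G_l(\tilde e)\|_l'\le\bigl(C\delta+C\|\psi\|_{L^2}\Lambda^{-1/2}+C_12^{-l/2}\bigr)\|e-\tilde e\|_l ,
 \end{gathered}
\end{equation}
where $C$ is absolute and $C_1$ depends on $\delta,\Lambda,V$. Granting this, we choose $\delta$ small, then $\Lambda$ large, then $l_0$ large. Then \eqref{eq:fix} defines a contraction on the unit ball of $\|\cdot\|_*$, and the proposition follows.

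To prove \eqref{eq:G}, rescale to $l=0$. The norms are invariant, $U$ changes by a constant phase, and $V$ becomes $O(2^{-l})$ on the support of $\chi$. The terms containing $V$ are bounded directly, with their time derivatives in $L^1L^2$. They contribute $C_12^{-l}$ and $C_12^{-l}\|e-\tilde e\|_0$.

The other terms have the form $\chi F(u_1,u_2,u_3)$. One argument is $d=e-\tilde e$, and the others are taken among $U,e,\tilde e$. The restriction of $U$ to the support of $\chi$ has $S$ norm $O(\sqrt\delta)$, by \eqref{eq:Ubd} and \eqref{eq:emb}, while $\|e\|_0,\|\tilde e\|_0\le2^{-l/2}$. We use H\"older's inequality and \eqref{eq:tri} as in the proof of \eqref{eq:triX}, and the bound $\Lambda\|\chi|U|^2d\|_{L^1L^2}\lesssim\delta\|d\|_0$. This estimates everything by $(C\delta+C_12^{-l/2})\|d\|_0$, except for the terms in which $\partial_t$ falls on $U$.

We put these last terms in $L^1L^2$. Integration along rays gives, for all $r>0$,
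\[
 \int_{|x|=r}|v|^2dS\le2\|v\|_{L^2}\|\nabla v\|_{L^2},\qquad
 \int_{|x|=r}|v|^4dS\lesssim\|\nabla v\|_{L^2}^4 .
\]
Hence, by \eqref{eq:Ubd}, for $t\in[-2,-\frac12]$ we have
\[
 \||U_t||U||d|\|_{L^2}\lesssim\|\psi\|_{L^2}\Lambda^{-1/2}\|d\|_0,\qquad
 \||U_t|(|e|+|\tilde e|)|d|\|_{L^2}\lesssim\|\psi\|_{L^2}2^{-l/2}\|d\|_0 .
\]
This proves \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:blow}]
Let $u_0=(U+e)(-T)\in H^1$. On compact subintervals of $[-T,0)$, $U$ is bounded, so $U+e$ belongs to $C\dot H^1\cap Z$. By Lemma \ref{lem:uniq}, any solution $u$ on $[0,T)$ with data $u_0$ equals $(U+e)(t-T)$ in the cone $|x|<T-t$. Since $e(t)\to0$ in $L^6$ as $t\to0$,
\[
 \|u(t)\|_{L^6(|x|<T-t)}\to\|\Psi\|_{L^6(B_1)}>0\qquad\text{as }t\uparrow T .
\]
This is \eqref{eq:conc}, and it is incompatible with $u\in C([0,T];\dot H^1)$. Thus (i) holds.

By Lemma \ref{lem:sym}, (i) holds also for the data $\mathcal B_\kappa u_0$ when $V(x)\in\mathcal V$. Taking $\kappa=\|u_0\|_{H^1}/\eta$ gives (ii) with $C=\|u_0\|_{H^1}^2$.

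If $V=0$ we can take $e=0$, $T=1$ and $u_0=\Psi$. Each component of $\Psi$ is a radial function times a spherical harmonic of degree $0$ or $1$. Hence $\Lambda_\omega^s\Psi\in H^1$ for all $s$. Since $\Lambda^s_\omega$ commutes with $P$, the choice $\kappa=\|\Lambda^s_\omega\Psi\|_{H^1}/\eta$ gives (iii).
\end{proof}

\end{document}
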